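\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hid}{\mathcal{H}}
\newcommand{\noise}{\mathsf{noise}_{\Hid}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\nxt}{\mathsf{next}}

\begin{document}

\title{Synthesis with Privacy by Counting and Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kupferman, Leshkowitz, and Shamash Halevy that \emph{synthesis with privacy against an observer} is 2EXPTIME-complete for specifications and secrets in LTL. The known proof determinizes a B\"uchi automaton, solves a parity game, and inherits its lower bound from LTL synthesis. Our proof does none of these.

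We first show that a nondeterministic B\"uchi automaton with $n$ states is realizable iff the system can force a finite word on which some run makes $2^{O(n^3)}$ visits to accepting states. The argument folds a finite strategy tree into a transducer, and uses only the pigeonhole principle and K\"onig's lemma. The upper bound then amounts to solving a reachability game. For the lower bound, we let the hidden signals carry a counter, which gives a short reduction from alternating Turing machines.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{synthesis}, we are given a specification and seek a finite-state system that meets it in every environment \cite{BL69,PR89}. Kupferman, Leshkowitz, and Shamash Halevy \cite{KLS25} add to this setting an \emph{observer} and a \emph{secret}. The designer may conceal some signals, subject to a budget, and the signals that stay visible must never determine whether the secret holds. Their main theorem states that for specifications and secrets in LTL, the resulting decision problem is 2EXPTIME-complete \cite[Theorem~3.4]{KLS25}.

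Once the hidden signals are fixed, the good computations are easily recognized by a nondeterministic B\"uchi automaton (NBW), which guesses other values for these signals. The difficulty lies in deciding whether an NBW is realizable. In \cite{KLS25}, this is done by Safra--Piterman determinization \cite{Saf88,Pit07}, followed by an algorithm for parity games. The lower bound is derived from Rosner's lower bound for LTL synthesis \cite{Ros92}.

There are algorithms that avoid determinization, but their proofs rely on it. The good-for-games automata of \cite{HP06} are shown correct by simulating a deterministic automaton. The \emph{Safraless} approach \cite{KV05}, and the counting games that grew out of it \cite{SF07,FJR09}, handle universal co-B\"uchi objectives. Here this is the objective of the environment, so one can apply them to the dual game. The bound on the counters, however, is then derived from Safra's construction. In addition, getting from a losing environment to a transducer for the system requires the determinacy theorem of B\"uchi and Landweber \cite{BL69}.

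In this paper we prove the counting game correct directly, from the side of the system. Suppose that the system can force a finite word on which some run of the NBW makes very many visits to accepting states. Its strategy is then a finite tree. We label each node with a short list of sets of states, find on each branch two nodes with the same list and with progress between them, and identify the two. The result is a transducer that realizes the NBW. The lists serve only the proof: the algorithm is a reachability computation on vectors of counters. Together with a direct lower bound, this proves the theorem from just two textbook results, namely the translation of LTL to NBWs and the equality $\mathrm{AEXPSPACE}=\mathrm{2EXPTIME}$.

Several ingredients have well-known ancestors. The counting game is that of \cite{SF07,FJR09}. Folding a finite tree goes back to Hossley and Rackoff \cite{HR72}, who apply it to automata with a Muller-type condition on their own branches. Nested sets of states, ordered by age, come from \cite{Saf88,Pit07}, and lists that keep the older of two merging entries appear in \cite{EKRS17,BDGG17}. Giving each state a single predecessor is the idea behind \cite{MS95,FKVW13}. In the determinization constructions, predecessors must be chosen by a finite-state rule that never loses acceptance, and this rule has to be designed and verified. Our observation is that for realizability no such rule is needed. We only have to preserve a \emph{number} of visits in a \emph{finite} tree, so we take the predecessor with the most visits, and folding is sound for every choice of predecessors. We know of no earlier proof along these lines. Its price is a bound of $2^{O(n^3)}$ on the counters, where determinization gives $2^{O(n\log n)}$. For LTL, both give the running time $2^{2^{O(|\varphi|+|\psi|)}}$ in the specification $\varphi$ and the secret $\psi$.

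\section{Preliminaries}

\subsection{Synthesis}
Let $I$ and $O$ be disjoint finite sets of input and output signals, and let $\Sigma=2^{I\cup O}$. An \emph{$(I/O)$-transducer} $\T$ has a finite set $S$ of states, an initial state $s_0$, a transition function $\eta:S\times 2^I\to S$, and a labeling $\tau:S\to 2^O$. On inputs $i_1,i_2,\ldots$, it moves through the states $s_t=\eta(s_{t-1},i_t)$ and produces the \emph{computation} $(i_1\cup\tau(s_1))(i_2\cup\tau(s_2))\cdots\in\Sigma^\omega$. It \emph{realizes} a language that contains all its computations. A language is \emph{realizable} if some transducer realizes it.

\subsection{Synthesis with privacy}
We follow the definitions of \cite{KLS25}. For $\Hid\subseteq I\cup O$ and $w\in\Sigma^\omega$, let $\noise(w)$ consist of the words that agree with $w$, at all positions, on all signals outside $\Hid$. A formula $\psi$ is \emph{$\Hid$-hidden} in $w$ if $\noise(w)$ contains both a word that satisfies $\psi$ and a word that violates it. Enlarging $\Hid$ preserves this property.

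An instance of our problem consists of $I$, $O$, LTL formulas $\varphi$ and $\psi$ over $I\cup O$, a function $\cost:I\cup O\to\mathbb{N}$, and a budget $b\in\mathbb{N}$. We say that $\zug{\varphi,\psi,\cost,b}$ is \emph{realizable with privacy} if there are a set $\Hid$ with $\sum_{p\in\Hid}\cost(p)\le b$ and a transducer in each of whose computations $\varphi$ holds and $\psi$ is $\Hid$-hidden.

\subsection{Automata, LTL, and alternation}
An NBW is a tuple $\A=\zug{\Sigma,Q,q_0,\delta,\alpha}$, with $q_0\in Q$, $\delta:Q\times\Sigma\to 2^Q$, and $\alpha\subseteq Q$. A \emph{run} on a finite or infinite word $\sigma_1\sigma_2\cdots$ is a sequence $q_0,q_1,\ldots$ with $q_t\in\delta(q_{t-1},\sigma_t)$ for every position $t$. A \emph{visit} of the run is an index $t\ge1$ with $q_t\in\alpha$. The language $L(\A)$ consists of the infinite words that have a run with infinitely many visits. We use LTL with its standard operators $X$, $F$, $G$, and $U$, and rely on the following two results.
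\begin{itemize}
\item For an LTL formula $\xi$ over a set $P$ of signals, an NBW with $2^{O(|\xi|)}$ states that accepts exactly the models of $\xi$ can be built in time $2^{O(|\xi|+|P|)}$ \cite{VW94}.
\item Every language in 2EXPTIME is decided by an alternating Turing machine that uses exponential space and halts on all branches \cite{CKS81}.
\end{itemize}

\section{Solving Realizability by Counting}\label{sec:count}

Throughout this section, $\A=\zug{\Sigma,Q,q_0,\delta,\alpha}$ is an NBW with $n$ states, and
\[
B=4^{n^2},\qquad K=(B+2)^{2n}.
\]
A \emph{strategy tree} is a finite, nonempty, prefix-closed set $T\subseteq(2^I)^*$, in which every node is a leaf or has all its $|2^I|$ children, together with an output $\out(x)\in 2^O$ for each node $x\ne\epsilon$. The edge from $x$ to $x\cdot i$ carries the letter $i\cup\out(x\cdot i)$, and $w_x$ denotes the word along the path from the root to $x$. We call $T$ a \emph{$K$-tree} if for every leaf $y$, some run of $\A$ on $w_y$ has at least $K$ visits.

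We are going to show that $L(\A)$ is realizable iff a $K$-tree exists. We start with the bookkeeping that tells us where to fold such a tree.

\subsection{Lists and loops}
A \emph{list} is a nonempty sequence of distinct nonempty subsets of $Q$, called \emph{entries}, such that the first entry contains all the others and every two entries are disjoint or nested. Such a family has at most $2n-1$ members. Hence there are at most $(2^n)^{2n}=B$ pairs consisting of a list and one of its entries: pad the list with empty sets to length $2n-1$, and write the chosen entry after it.

Consider a list with first entry $R$. A \emph{step} from it consists of a letter $\sigma$ such that $R'=\bigcup_{q\in R}\delta(q,\sigma)$ is nonempty, and a \emph{parent function} $\pi:R'\to R$ with $q\in\delta(\pi(q),\sigma)$ for all $q\in R'$. The step leads to a new list, obtained as follows.
\begin{enumerate}
\item Replace the content $S$ of each entry by $\pi^{-1}(S)$.
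\item Append a new entry $\{q\}$ for each $q\in R'\cap\alpha$, in some fixed order.
\item Delete the empty entries. Among equal nonempty entries, keep the leftmost and delete the others. We say that the leftmost one \emph{absorbs} them.
\end{enumerate}
Taking preimages and adding singletons keeps sets disjoint or nested, so the result is a list, and its first entry is $R'$. An entry keeps its identity from step to step until it is deleted, and its index never increases. The following is immediate from the definition.

\begin{quote}
$(*)$ Let $q\in R'$. After operation (2), the entries that contain $q$ are those that contained $\pi(q)$ before the step, in the same order, followed by one new entry if $q\in\alpha$. Such an entry is deleted only by being absorbed by an earlier one, which also contains $q$.
\end{quote}

A step is \emph{$j$-stable} if the old list has at least $j$ entries and none of the first $j$ is deleted. It is \emph{$j$-absorbing} if, in addition, the $j$-th entry absorbs some entry. Note that a $j$-stable step is $j'$-stable for all $j'\le j$.

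A \emph{trace} is a finite or infinite sequence of steps $\zug{\sigma_t,\pi_t}$, for $t\geq 1$, in which the $t$-th step leads from a list $\ell_{t-1}$ to a list $\ell_t$, and $\ell_0=(\{q_0\})$. A run $q_0,q_1,\ldots$ \emph{follows} the trace if $q_{t-1}=\pi_t(q_t)$ for all $t$. A \emph{$j$-loop} is a nonempty segment of a trace that starts and ends with the same list, all of whose steps are $j$-stable, and whose first step is $j$-absorbing.

\begin{exa}
Let $\A$ have an initial state $p$ that loops on the letters $a$ and $c$, an accepting state $q$ that loops on $a$, and an $a$-transition from $p$ to $q$. Reading $a$ leads to the list $(\{p,q\},\{q\})$. Reading another $a$ with $\pi(q)=q$ appends $\{q\}$, which the second entry absorbs. This step is a $2$-loop. Reading $c$ deletes the second entry. Thus the rejected word $ac\,a^2c\,a^3c\cdots$ contains many loops, but its steps are not eventually $2$-stable.
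\end{exa}

The next two lemmas show that many visits yield a loop, and that undisturbed absorptions yield acceptance.

\begin{lem}\label{lem:loop}
If a run with at least $K$ visits follows a finite trace, then the trace contains a $j$-loop, for some $j$.
\end{lem}

\begin{proof}
Let the \emph{score} of an entry be the number of steps so far in which it has absorbed. We first claim that some score exceeds $B$. Assume otherwise, and let $q_0,q_1,\ldots$ be the run. Let $v_t$ be the vector of the scores of the entries of $\ell_t$ that contain $q_t$, in their order, padded with $-1$'s to length $2n$. We compare $v_t$ with $v_{t-1}$ lexicographically, using $(*)$.
\begin{itemize}
\item If step $t$ deletes no entry that contains $q_t$, then no coordinate decreases, and if $q_t\in\alpha$, then a $-1$ is replaced by the score of the new entry.
\item Otherwise, consider the first such entry that is deleted. The entries before it keep their coordinates, their scores do not decrease, and the score of one of them increases.
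\end{itemize}
So $v_t\ge v_{t-1}$, and the inequality is strict at every visit. This gives $K+1$ distinct vectors in $\{-1,0,\ldots,B\}^{2n}$, a set of size $K$, which proves the claim.

Thus some entry absorbs in more than $B$ steps. Two of these steps start from the same list, with this entry at the same index $j$. Since its index never increases, it is $j$ throughout, so neither it nor an entry before it is deleted in between. The segment from the first of the two steps up to, but excluding, the second is a $j$-loop.
\end{proof}

\begin{lem}\label{lem:accept}
Consider an infinite trace in which, for some $j$, all but finitely many steps are $j$-stable and infinitely many are $j$-absorbing. Then its word $\sigma_1\sigma_2\cdots$ is in $L(\A)$.
\end{lem}

\begin{proof}
Let all steps after time $t_0$ be $j$-stable, and for $t\ge t_0$, let $S_t$ be the $j$-th entry of $\ell_t$. These sets are nonempty and $S_{t+1}=\pi_{t+1}^{-1}(S_t)$. By K\"onig's lemma, there are states $q_t\in S_t$, for $t\ge t_0$, with $q_t=\pi_{t+1}(q_{t+1})$. Taking parents from $q_{t_0}$ down to time $0$ extends them to a run that follows the trace.

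Let $d_t$ be the number of entries of $\ell_t$ that contain $q_t$. If $t>t_0$ and $q_t\notin\alpha$, then $d_t\le d_{t-1}$ by $(*)$. If step $t$ is also $j$-absorbing, then $d_t<d_{t-1}$, as the absorbed entry equals $S_t$ and so contains $q_t$. Since $d_t$ cannot decrease forever, the run has infinitely many visits.
\end{proof}

\subsection{Folding a finite strategy}

\begin{lem}\label{lem:fold}
$L(\A)$ is realizable iff there is a $K$-tree.
\end{lem}

\begin{proof}
Suppose that a transducer realizes $L(\A)$. Label $(2^I)^*$ with its outputs, and cut each branch at the first node $y$ such that some run on $w_y$ has $K$ visits. Every branch is cut, so by K\"onig's lemma the remaining tree is finite. It is a $K$-tree.

Conversely, let $T$ be a $K$-tree. For a node $x$, let $R_x$ be the set of states in which runs on $w_x$ end. It is nonempty, as $x$ is a prefix of a leaf. For $q\in R_x$, let $m_x(q)$ be the largest number of visits of a run on $w_x$ that ends in $q$. For an edge from $x$ to $x'$ with letter $\sigma$, and for $q\in R_{x'}$, choose $\pi(q)$ to be a state $p\in R_x$ with $q\in\delta(p,\sigma)$ for which $m_x(p)$ is largest. Starting with $(\{q_0\})$ at the root, this assigns a step to each edge, and to each node $x$ a list with first entry $R_x$. Taking parents from $q\in R_x$ back to the root gives a run with $m_x(q)$ visits. Hence, by Lemma~\ref{lem:loop}, every branch of $T$ contains a loop.

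Cut each branch at the first node in which a loop ends, and call the resulting strategy tree $T'$. For each leaf $y$ of $T'$, fix a $j_y$-loop $P_y$ that ends in $y$, and let $\back(y)$ be the node in which it starts. For an inner node $x$, let $\back(x)=x$. Define a transducer whose states are the nodes of $T'$, with initial state $\epsilon$, transitions $\eta(x,i)=\back(x)\cdot i$, and labeling $\out$ (arbitrary at the root).

On an infinite input, the transducer walks down the edges of $T'$, and jumps from each leaf $y$ it reaches to $\back(y)$. A jump does not change the list. So the steps on the traversed edges form an infinite trace, whose word is the computation. Let $Y\neq\varnothing$ be the set of leaves reached infinitely often. The subtree below an edge $e$ is entered only through $e$, and is left exactly by the jumps from leaves $y$ with $e\in P_y$. As entries and exits alternate, the edges traversed infinitely often are exactly those of $\bigcup_{y\in Y}P_y$. Let $j=\min_{y\in Y}j_y$. All these edges are $j$-stable, and one of them is $j$-absorbing. By Lemma~\ref{lem:accept}, the computation is in $L(\A)$.
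\end{proof}

It remains to search for a $K$-tree, and for this the lists are not needed.

\begin{thm}[Realizability, NBWs]\label{thm:nbw}
Whether $L(\A)$ is realizable can be decided in time $2^{O(n^4)}\cdot|\Sigma|^{O(1)}$.
\end{thm}

\begin{proof}
For $u\in\Sigma^*$, let $f_u(q)$ be the largest number of visits of a run on $u$ that ends in $q$, truncated at $K$, or $-\infty$ if there is no such run. Then $f_{u\sigma}=f_u\cdot\sigma$, where
\[
(f\cdot\sigma)(q)=\min\bigl\{K,\ [q\in\alpha]+\max\{f(p):q\in\delta(p,\sigma)\}\bigr\}.
\]
Here $[q\in\alpha]$ is $1$ or $0$ according to whether $q\in\alpha$, and $\max\varnothing=-\infty$. Let $W_0$ be the set of functions $Q\to\{-\infty,0,\ldots,K\}$ that attain the value $K$, and let
\[
W_{r+1}=W_r\cup\{f:\text{for every $i\in2^I$ there is $o\in 2^O$ with $f\cdot(i\cup o)\in W_r$}\}.
\]
By induction on $r$, we have $f\in W_r$ iff there is a strategy tree of height at most $r$ with $f\cdot w_y\in W_0$ for all leaves $y$. So a $K$-tree exists iff $f_\epsilon\in\bigcup_r W_r$. There are $(K+2)^n=2^{O(n^4)}$ functions, so this union can be computed in the stated time. Lemma~\ref{lem:fold} completes the proof.
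\end{proof}

\section{Solving Synthesis with Privacy}

We now return to privacy. The first lemma is the routine translation to an NBW. The formula in its proof is used in \cite[Section~5]{KLS25} for a different problem, in which the system has to output the primed signals. Here the automaton guesses them.

\begin{lem}\label{lem:nbw}
Given LTL formulas $\varphi,\psi$ and a set $\Hid\subseteq I\cup O$, we can build in exponential time an NBW with $2^{O(|\varphi|+|\psi|)}$ states that accepts $w$ iff $w\models\varphi$ and $\psi$ is $\Hid$-hidden in $w$.
\end{lem}

\begin{proof}
Since $w\in\noise(w)$, the secret is $\Hid$-hidden in $w$ iff some word in $\noise(w)$ disagrees with $w$ on $\psi$. Let $\psi'$ be obtained from $\psi$ by replacing each $h\in\Hid$ by a fresh signal $h'$. Translate $\varphi\wedge(\psi\leftrightarrow\neg\psi')$ to an NBW, and erase the primed signals from its transitions.
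\end{proof}

We continue to the lower bound. A reader who is willing to cite \cite{Ros92} can replace the next lemma by the reduction in \cite{KLS25}, which takes a fresh hidden signal as the secret. We give a direct proof, in which the secret guesses an error in an encoded computation, in the manner of \cite{SVW87}.

\begin{lem}\label{lem:hard}
Realizability with privacy is 2EXPTIME-hard, already for $\varphi=\mathit{true}$.
\end{lem}

\begin{proof}
Fix a one-tape alternating machine $\M$ that uses exponential space and halts on all branches. We may assume that every configuration has a $0$-successor and a $1$-successor, and that a halting configuration is its own successor. Given an input of length $k\ge1$, choose $m$ polynomial in $k$ so that $N=2^m>k+1$ and $\M$ uses fewer than $N$ cells. We write a configuration as a separator $\#$ followed by $N-1$ cells, with the state attached to the scanned cell. Let $\Gamma$ be the resulting alphabet. The initial configuration is a word $\gamma_0\cdots\gamma_k$ followed by blanks.

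In each round, the inputs encode a symbol of $\Gamma$ and a choice bit. The outputs are another choice bit and the signals $\Hid=\{h_1,\ldots,h_m\}$. The signals in $\Hid$ cost $0$, all others cost $1$, and the budget is $0$. Thus we may assume that the hidden set is exactly $\Hid$. Let $\Lambda$ be the set of assignments to the visible signals. Its size depends only on $\M$.

Consider a word $\lambda_0\lambda_1\cdots\in\Lambda^\omega$ with symbols $s_0,s_1,\ldots$. We call it \emph{faithful} if the symbols spell the successive configurations of a branch of $\M$ on the given input, where each successor is selected by a choice bit at the scanned cell: that of the system in existential states, and that of the environment in universal states. As the moves of $\M$ are local, there is a function $\nxt:\Lambda^3\to\Gamma$ such that the word is faithful iff
\begin{enumerate}
\item[(a)] $s_0\cdots s_N$ is the initial configuration followed by $\#$, and
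\item[(b)] $s_{t+N}=\nxt(\lambda_{t-1},\lambda_t,\lambda_{t+1})$ for all $t\ge1$.
\end{enumerate}
Identify symbols and assignments with the propositional formulas that describe them. Let $\mathit{acc}$ say that the current symbol contains an accepting state, let $z=\bigwedge_{r}\neg h_r$, and define
\begin{align*}
\mathit{count}&=\textstyle G\bigwedge_{r\le m}\bigl((h_r\leftrightarrow\neg Xh_r)\leftrightarrow\bigwedge_{r'<r}h_{r'}\bigr),\\
\mathit{init}&=\textstyle\bigwedge_{t\le k}X^t\gamma_t\ \wedge\ X^{k+1}\bigl((\mathit{blank}\wedge\neg z)\,U\,(\#\wedge z)\bigr),\\
\mathit{err}&=\textstyle\bigvee_{\kappa,\lambda,\mu\in\Lambda}F\bigl(\kappa\wedge X(\lambda\wedge z)\wedge XX(\mu\wedge(\neg z\,U\,(z\wedge\neg\nxt(\kappa,\lambda,\mu))))\bigr),\\
\psi&=\mathit{count}\wedge\bigl((z\wedge\neg\mathit{init})\vee\mathit{err}\vee F\mathit{acc}\bigr).
\end{align*}
The secret $\psi$ can be built in polynomial time. The formula $\mathit{count}$ says that $\Hid$ holds a binary counter modulo $N$, with an arbitrary initial value. Under it, $z$ marks one residue class of positions modulo $N$, and every class is possible. So the hidden signals can be set to satisfy $\mathit{count}\wedge z\wedge\neg\mathit{init}$ iff (a) fails, and to satisfy $\mathit{count}\wedge\mathit{err}$ iff (b) fails. They can always be set to violate $\mathit{count}$, and with it $\psi$. Hence, $\psi$ is $\Hid$-hidden in a computation iff its visible part is unfaithful or contains an accepting state.

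If $\M$ accepts, then the existential player can force acceptance within some number $d$ of moves. A transducer can store the first $(d+1)N$ inputs and follow this strategy for as long as they are consistent with a faithful word. Then $\psi$ is hidden in all its computations. If $\M$ rejects, then against any transducer, the environment can write the configurations faithfully, as each symbol is determined by earlier rounds, and choose its bits so as to avoid acceptance. In the resulting computation, $\psi$ is not hidden.
\end{proof}

\begin{thm}[Synthesis with privacy, LTL \cite{KLS25}]\label{thm:main}
Given disjoint finite sets $I$ and $O$, LTL formulas $\varphi$ and $\psi$ over $I\cup O$, a function $\cost:I\cup O\to\mathbb{N}$, and $b\in\mathbb{N}$, it is 2EXPTIME-complete to decide whether $\zug{\varphi,\psi,\cost,b}$ is realizable with privacy.
\end{thm}

\begin{proof}
For each of the at most $2^{|I\cup O|}$ sets $\Hid$ within the budget, apply Theorem~\ref{thm:nbw} to the NBW of Lemma~\ref{lem:nbw}. Apart from the arithmetic on costs, the total time is $2^{O(|I\cup O|)}\cdot2^{2^{O(|\varphi|+|\psi|)}}$. Hardness is Lemma~\ref{lem:hard}.
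\end{proof}

\begin{rem}[Variants]
For several other settings of \cite{KLS25}, only the formula in Lemma~\ref{lem:nbw} changes. With multiple secrets, each secret gets its own conjunct and its own primed copy of $\Hid$. If $\psi$ has to be hidden only when all of $\noise(w)$ satisfies a trigger $\theta$, the conjunct is $\neg\theta'\vee(\psi\leftrightarrow\neg\psi')$. If the observer knows the specification, we add the conjunct $\varphi'$.
\end{rem}

\begin{rem}[The size of the transducer]\label{rem:size}
The decision procedure does not build the folded tree, which may be large. To obtain a small transducer, consider the game on lists in which the environment picks an input and the system completes it to a step, losing if it cannot. The system wins a play that meets the hypothesis of Lemma~\ref{lem:accept}, which is a Rabin condition with fewer than $2n$ pairs. By Lemmas~\ref{lem:accept} and~\ref{lem:fold} and the proof of the latter, the system wins this game iff $L(\A)$ is realizable. In a game of size $g$ with $r$ pairs, a winning Rabin player has a memoryless strategy, computable in time $(gr)^{O(r)}$ \cite{EJ88,PP06}. This yields, in doubly-exponential time for LTL, a transducer with at most $B\cdot2^{|O|}$ states. Theorem~\ref{thm:main} does not depend on this remark.
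\end{rem}

\section{Directions for Future Research}

We showed that the 2EXPTIME-completeness of synthesis with privacy needs neither determinization nor the theory of games with infinitary winning conditions. The argument of Section~\ref{sec:count} concerns an arbitrary NBW, so it applies to every synthesis problem whose good computations are defined by existentially quantifying signals in an LTL formula. We made no attempt to optimize the threshold $K$. It would be interesting to know whether an equally short argument achieves $2^{O(n\log n)}$, and whether a small transducer can be read directly from the sets $W_r$, without the detour of Remark~\ref{rem:size}.

\begin{thebibliography}{FKVW13}

\bibitem[BDGG17]{BDGG17}
N.~Bertrand, M.~Dewaskar, B.~Genest, and H.~Gimbert. Controlling a population. In \emph{Proc.\ CONCUR}, 2017.

\bibitem[BL69]{BL69}
J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans.\ AMS}, 138:295--311, 1969.

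\bibitem[CKS81]{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J.~ACM}, 28(1):114--133, 1981.

\bibitem[EJ88]{EJ88}
E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and logics of programs. In \emph{Proc.\ FOCS}, 1988.

\bibitem[EKRS17]{EKRS17}
J.~Esparza, J.~K\v{r}et\'insk\'y, J.-F. Raskin, and S.~Sickert. From LTL and limit-deterministic B\"uchi automata to deterministic parity automata. In \emph{Proc.\ TACAS}, 2017.

\bibitem[FJR09]{FJR09}
E.~Filiot, N.~Jin, and J.-F. Raskin. An antichain algorithm for LTL realizability. In \emph{Proc.\ CAV}, 2009.

\bibitem[FKVW13]{FKVW13}
S.~Fogarty, O.~Kupferman, M.~Y. Vardi, and T.~Wilke. Profile trees for B\"uchi word automata, with application to determinization. In \emph{Proc.\ GandALF}, 2013. arXiv:1307.4471.

\bibitem[HP06]{HP06}
T.~A. Henzinger and N.~Piterman. Solving games without determinization. In \emph{Proc.\ CSL}, 2006.

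\bibitem[HR72]{HR72}
R.~Hossley and C.~Rackoff. The emptiness problem for automata on infinite trees. In \emph{Proc.\ 13th Symp.\ on Switching and Automata Theory}, 1972.

\bibitem[KLS25]{KLS25}
O.~Kupferman, O.~Leshkowitz, and N.~Shamash Halevy. Synthesis with privacy against an observer. \emph{Logical Methods in Computer Science}, 21(3:12), 2025.

\bibitem[KV05]{KV05}
O.~Kupferman and M.~Y. Vardi. Safraless decision procedures. In \emph{Proc.\ FOCS}, 2005.

\bibitem[MS95]{MS95}
D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata: new results and new proofs of the theorems of Rabin, McNaughton and Safra. \emph{Theoretical Computer Science}, 141:69--107, 1995.

\bibitem[Pit07]{Pit07}
N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Logical Methods in Computer Science}, 3(3:5), 2007.

\bibitem[PP06]{PP06}
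N.~Piterman and A.~Pnueli. Faster solutions of Rabin and Streett games. In \emph{Proc.\ LICS}, 2006.

\bibitem[PR89]{PR89}
A.~Pnueli and R.~Rosner. On the synthesis of a reactive module. In \emph{Proc.\ POPL}, 1989.

\bibitem[Ros92]{Ros92}
R.~Rosner. \emph{Modular Synthesis of Reactive Systems}. PhD thesis, Weizmann Institute of Science, 1992.

\bibitem[Saf88]{Saf88}
S.~Safra. On the complexity of $\omega$-automata. In \emph{Proc.\ FOCS}, 1988.

\bibitem[SF07]{SF07}
S.~Schewe and B.~Finkbeiner. Bounded synthesis. In \emph{Proc.\ ATVA}, 2007.

\bibitem[SVW87]{SVW87}
A.~P. Sistla, M.~Y. Vardi, and P.~Wolper. The complementation problem for B\"uchi automata with applications to temporal logic. \emph{Theoretical Computer Science}, 49:217--237, 1987.

\bibitem[VW94]{VW94}
M.~Y. Vardi and P.~Wolper. Reasoning about infinite computations. \emph{Information and Computation}, 115(1):1--37, 1994.

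\end{thebibliography}

\end{document}
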